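\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\db}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\SI}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\T}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dtwo}{\operatorname{det}_2}
\newcommand{\lin}{\mathrm{lin}}

\numberwithin{equation}{section}

\begin{document}

\title[Novikov-Veselov equation with supercritical data]{The Novikov-Veselov Equation with Supercritical Initial Data: Solution Formula and Blow-up}
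\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global solutions of the zero-energy Novikov-Veselov equation are known to exist when the initial potential satisfies $-\Delta+q_0\geq0$. Music, Perry and Siltanen conjectured that all other initial data blow up in finite time. In this work the Cauchy problem is solved for every real Schwartz potential, with or without exceptional points. The solution and its lifespan are expressed through a Fredholm determinant built from $q_0$ and Airy functions. Blow-up in both time directions is proved for an open and dense subset of the potentials with a negative eigenvalue, including arbitrarily small ones. The conjecture is nevertheless false as stated: some smooth, compactly supported potential with a negative eigenvalue has a global evolution.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
We study real-valued solutions $q(z,\tau)$, $z\in\C=\R^2$, of the Cauchy problem
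\begin{equation}\label{NV}
\left\{
\begin{aligned}
\partial_\tau q&=-\partial^3q-\db^3q+\tfrac34\,\partial(qv)+\tfrac34\,\db(q\ol v),\qquad v=\db^{-1}\partial q,\\
q(\,\cdot\,,0)&=q_0,
\end{aligned}\right.
\end{equation}
where $\partial=\partial/\partial z$ and $\db^{-1}$ is convolution with $1/(\pi z)$. This is the Novikov-Veselov equation \cite{VN} at zero energy, a two-dimensional relative of the Korteweg-de Vries equation.

The inverse scattering method for (\ref{NV}) was proposed in \cite{BLMP}. It passes from $q_0$ to the scattering transform $\T(k)$ of $-\Delta+q_0$, evolves $\T$ linearly, and returns by solving a D-bar equation in $k$. The method breaks down at \emph{exceptional points} $k$, where $\T$ may be singular. Their presence is related to the spectrum of $-\Delta+q_0$.

\begin{defin}
A real potential $q$ in the Schwartz class $\SI$ is \emph{supercritical} if $-\Delta+q$ has a negative eigenvalue. It is \emph{resonant} if $(-\Delta+q)\psi=0$ has a nonzero bounded solution.
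\end{defin}

\noindent
If $-\Delta+q\geq0$, then $q$ is called subcritical when it is not resonant. When it is resonant, $q=\Delta\fii/\fii$ with $\fii>0$ and $\fii\to1$ at infinity, and $q$ is called critical or of conductivity type \cite{Murata}.

The earlier results closest to ours are these.
\begin{itemize}
\item {\bf Nachman 1996} \cite{Nachman}, {\bf Music 2014} \cite{Music}: critical and subcritical potentials have no exceptional points.
\item {\bf Taimanov and Tsarev 2008} \cite{TT}: there are explicit rational solutions, decaying like $|z|^{-3}$, which blow up in finite time. See \cite{KM} for more examples and \cite{KK} for numerical evidence.
\item {\bf Lassas, Mueller, Siltanen and Stahel 2011} \cite{LMSS}: for smooth, compactly supported, radial data of conductivity type, the inverse scattering evolution stays of conductivity type and has no exceptional points.
\item {\bf Music, Perry and Siltanen 2013} \cite{MPS}: slightly supercritical radial potentials have a circle of exceptional points. The authors conjecture that the solution is global for critical and slightly subcritical data and blows up in all other cases.
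\item {\bf Perry 2014} \cite{Perry}, {\bf Music and Perry 2018} \cite{MP}, {\bf Nachman, Perry and Tataru 2025} \cite{NPT}: the solution is global whenever $-\Delta+q_0\geq0$. The last paper reaches the scale-invariant space $\dot H^{-1}+L^1$.
\item {\bf Chapouto, Correia and Ramos 2026} \cite{CCR}: problem (\ref{NV}) is locally well-posed in $H^s$ for $s>-1$, improving \cite{Ang,AG}.
\end{itemize}
What remains of the conjecture is the claim that \emph{supercritical data blow up}. Supercritical data are singled out as the main open problem in \cite{MP}; see also \cite{survey}. Rapid decay is a natural assumption here, since $-8\br{z}_2^{-4}$ with $\br{z}_2^2=1+|z|^2$ is a stationary supercritical solution. To our knowledge, no supercritical Schwartz potential was known either to blow up or to evolve globally.

We obtain three results, stated in full in Corollary \ref{main}. First, for every real $q_0\in\SI$ the solution is
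\begin{equation}\label{formula}
q(z,\tau)=q^{\lin}(z,\tau)-2\Delta\log P(z,\tau).
\end{equation}
Here $q^{\lin}$ solves the linearized equation with data $q_0$, and $P$ is the square root of a Fredholm determinant defined directly from $q_0$. The lifespan is the first time at which $P$ has a zero. No spectral, symmetry or smallness assumption is made.

Second, the solution blows up in both time directions for an open and dense subset of the supercritical potentials. This subset contains every non-resonant potential with an odd number of negative eigenvalues. It also contains $\lambda q$ for all small $\lambda>0$ whenever $q\neq0$ and $\int q\leq0$. So the condition $-\Delta+q_0\geq0$ of \cite{MP,NPT} is sharp up to a nowhere dense set.

Third, the exceptional set in the last statement is not empty. We construct a radial supercritical $q_0\in C_0^\infty$ whose solution exists for all $\tau\in\R$.

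Our method avoids the singular D-bar equation. We replace the exponentials $e^{ikz}$ by Airy functions, which solve the linearized equation and focus at a prescribed point $z$ at a prescribed time. The corresponding scattering coefficient is conserved, and at the focusing time it yields $\db^{-1}q(z)$. This gives (\ref{formula}). As $\tau\to\infty$, the function $P(-3k^2\tau,\tau)$ tends to the Fredholm determinant $D(k)$ of the direct scattering problem. If $D$ is negative somewhere, then $P$ must vanish in finite time.

Section \ref{sec:prelim} collects facts about the Cauchy problem and direct scattering. The Green's function is constructed in Section \ref{sec:green} and used in Section \ref{sec:formula} to prove (\ref{formula}). Sections \ref{sec:large} and \ref{sec:super} treat blow-up, Section \ref{sec:global} gives the global example, and Section \ref{sec:concl} assembles the results. The letters $x,y,z$ all denote complex variables, $dx$ is area measure, $\br{x}=1+|x|$, and $e_k(x)=e^{i(kx+\ol k\ol x)}$.

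\section{The Cauchy problem and direct scattering}\label{sec:prelim}

\subsection{Local solutions}
Put $u=q/4$, $w=v/4$ and
$$
H=\partial\db-u,\qquad A_0=\partial^3+\db^3,\qquad A=A_0-3w\partial-3\ol w\,\db .
$$
Expanding the commutator $[\partial_\tau+A,H]$ shows that (\ref{NV}) is equivalent to Manakov's identity
\begin{equation}\label{manakov}
H(\partial_\tau+A)=(\partial_\tau+A-6\re\partial w)H .
\end{equation}
The linearized solution is $q^{\lin}=e^{-\tau A_0}q_0$. The equation is invariant under $(z,\tau)\mapsto(-z,-\tau)$, so we mostly consider $\tau>0$.

\begin{lemma}\label{lem:local}
For real $q_0\in\SI$, problem (\ref{NV}) has a solution $q\in C^\infty((T_-,T_+);\SI)$ on a maximal interval, unique among smooth $H^\infty$-valued solutions. If $v$ and each of its spatial derivatives are bounded for $T_+/2\leq\tau<T_+$, then $T_+$ cannot be finite.
\end{lemma}

\begin{proof}
Data in $H^\infty$ have a unique smooth solution on a time interval depending only on the $H^1$ norm; see \cite{Ang} and \cite[Thm 1.1]{CCR}. Regard (\ref{NV}) as a linear equation for $q$, with real coefficients whose derivatives are bounded. With the usual smoothing and truncation of the weight, the quantities $\mathcal E_{m,n}=\sum_{|\alpha|\leq n}\int\br{z}^m|\partial^\alpha q|^2$ satisfy
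$$
\mathcal E_{0,n}'\leq C\mathcal E_{0,n},\qquad \mathcal E_{m,n}'\leq C(\mathcal E_{m,n}+\mathcal E_{m-1,n+1}).
$$
Gronwall's inequality and induction on $m$ prove persistence in $\SI$ and the last claim.
\end{proof}

\subsection{Faddeev's solutions}
We use the regularized determinant $\dtwo(I-K)$ of a Hilbert-Schmidt operator \cite{Simon}. It is an entire function of $K$, bounded on bounded sets, and it vanishes exactly when $I-K$ is not invertible. It is determined by the traces $\Tr K^n$, $n\geq2$. For our operators these traces are absolutely convergent integrals of products of kernels. Hence the determinant does not depend on the weights used to define the Hilbert space, and it is real when the kernel is real.

Faddeev's Green's function for $-\Delta$ is $G_k(x)=\frac1{2\pi}\re E_1(-ikx)$, where $k\neq0$ and $E_1(\xi)=\int_\xi^\infty e^{-s}ds/s$. Write $g_k=e^{-ikx}G_k$, $G_0=-\frac1{2\pi}\log|x|$ and $\ell(k)=-\frac1{2\pi}(\log|k|+\gamma)$, with $\gamma$ Euler's constant. The expansions of $E_1$ give, for all $x\neq0$,
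\begin{gather}
|g_k(x)|\lesssim|kx|^{-1/2},\qquad g_k(x)=\ell(k)+G_0(x)+O(|kx|^{1/2}),\label{gk}\\
\partial_kg_k=-ixg_k-\frac1{4\pi k},\qquad \db_kg_k=-\frac{e_{-k}}{4\pi\ol k}.\label{dgk}
\end{gather}
For real $q\in\SI$, the operator $g_kq:f\mapsto g_k*(qf)$ is Hilbert-Schmidt on $L^2(\br{x}^{-4}dx)$. Set
$$
D(k)=D_q(k)=\dtwo(I+g_kq).
$$
This is continuous in $(k,q)$. It is real because $G_k$ is real, and $D(-k)=D(k)$ because $G_{-k}(x)=G_k(-x)$. The zeros of $D$ are the exceptional points. For other $k\neq0$ define
$$
\mu=(I+g_kq)^{-1}1,\qquad \T(k)=\int e_kq\mu\,dx,\qquad s(k)=\int q\mu\,dx .
$$
By (\ref{gk}), $\mu-1$ and $\T$ are $O(|k|^{-1/2})$ as $k\to\infty$. By (\ref{dgk}), $\mu$ satisfies the D-bar equation \cite{Nachman}
\begin{equation}\label{dbar}
\db_k\mu=r\,e_{-k}\,\ol\mu,\qquad r(k)=\frac{\T(k)}{4\pi\ol k}.
\end{equation}

\section{A Green's function of Airy type}\label{sec:green}

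\noindent
Let $\omega=e^{2\pi i/3}$ and let $V=\{\xi\in\C^3:\xi_0+\xi_1+\xi_2=0\}$. The bilinear form
$$
[\xi,\eta]=2\pi(\xi_0\eta_1-\xi_1\eta_0)
$$
on $V$ is antisymmetric and invariant under cyclic shifts of the indices. We write $\alpha\otimes\beta$ for the map $\xi\mapsto\alpha[\beta,\xi]$, and define $B^\dagger$ by $[\xi,B\eta]=[B^\dagger\xi,\eta]$. Thus $(\alpha\otimes\beta)^\dagger=-\beta\otimes\alpha$.

For $j=0,1,2$ let $\infty_j$ be the far end of the ray $\omega^{-j}\R_+$, and set
$$
a_j(X)=\omega^j\Ai(\omega^jX),\qquad b_j(X)=\int_{\infty_j}^Xa_j(Z)\,dZ,\qquad N_j=2\im b_j .
$$
Classical identities give $\sum a_j=0$ and $\sum b_j=-1$. So $a$ and $N$ take values in $V$, and
\begin{equation}\label{airy}
a''=Xa,\qquad [a,a']=i,\qquad \partial N=-ia .
\end{equation}
On the sector $\Sigma_j=\{|\arg\omega^jX|\leq2\pi/3\}$ put $\zeta_j=\frac23(\omega^jX)^{3/2}$. There, by the Airy asymptotics and one integration,
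\begin{equation}\label{airybounds}
\br{X}^{1/4}|a_j|+\br{X}^{-1/4}|a_j'|+\br{X}^{3/4}|b_j|\lesssim e^{-\re\zeta_j}.
\end{equation}
Each $X\neq0$ has exactly two indices $j,l$ with $-2\pi/3<\arg\omega^jX,\ \arg\omega^lX\leq2\pi/3$, and for them $\zeta_l=-\zeta_j$. We call
$$
(\xi_je^{\re\zeta_j},\ \xi_le^{\re\zeta_l})
$$
the \emph{normal coordinates} of $\xi$ at $X$, and denote their Euclidean norm by $\|\xi\|_X$. Suitably ordered, they are real coordinates in which $[\,\cdot\,,\cdot\,]$ is $2\pi$ times the determinant. In particular $|[\xi,\eta]|\leq2\pi\|\xi\|_X\|\eta\|_X$, and $\dagger$ preserves operator norms. By (\ref{airybounds}),
\begin{equation}\label{normbounds}
\|a\|_X\lesssim\br{X}^{-1/4},\qquad\|a'\|_X\lesssim\br{X}^{1/4},\qquad\|N\|_X\lesssim\br{X}^{-3/4}.
\end{equation}

Let $\AAA(X):\C^2\to V$ have the columns $a(X)$ and $a'(X)$. By (\ref{airy}),
$$
E(X,Y):=\AAA(X)\AAA(Y)^{-1}=i\big(a(X)\otimes a'(Y)-a'(X)\otimes a(Y)\big).
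$$
It satisfies $E(X,Y)^\dagger=E(Y,X)$. The kernel $\CC(X,Y)=E(X,Y)/(\pi(X-Y))$ satisfies
\begin{equation}\label{translation}
(\partial_X+\partial_Y)\CC=-\frac i\pi\,a(X)\otimes a(Y).
\end{equation}
For real $\xi\in V$ and $X\neq Y$ define
\begin{equation}\label{Gamma}
(\Gamma(X,Y)\xi)_j=2\re\int_{\infty_j}^X(\CC(Z,Y)\xi)_j\,dZ-\frac1\pi\re b_j(X)\,[N(Y),\xi],
\end{equation}
and extend by complex linearity. The residue at $Z=Y$ is the real number $\xi_j/\pi$, so the path of integration does not matter.

\begin{lemma}\label{lem:green}
The kernel $\Gamma(X,Y)$ is a real endomorphism of $V$, the difference $\Gamma-\frac2\pi\log|X-Y|\,I$ is smooth, and
\begin{gather}
\partial_X\Gamma=\CC-\frac{a(X)\otimes N(Y)}{2\pi},\qquad \partial_Y\Gamma=-\CC+\frac{N(X)\otimes a(Y)}{2\pi},\label{dGamma}\\
\|\Gamma(X,Y)\xi\|_X\lesssim(\br{X}\br{Y})^{-1/8}|X-Y|^{-1/2}\|\xi\|_Y,\label{Gbound}\\
\Gamma(X,Y)^\dagger=\Gamma(Y,X),\label{Gsym}\\
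(\Lambda_X+\Lambda_Y)\Gamma=0,\quad\text{where }\Lambda_X=X\partial_X+\ol X\,\db_X-\partial_X^3-\db_X^3.\label{Gevol}
\end{gather}
\end{lemma}

\begin{proof}
The first formula in (\ref{dGamma}) is immediate. By (\ref{translation}) and (\ref{airy}),
$$
\partial_Y(\Gamma\xi)_j=-(\CC\xi)_j-\frac i\pi b_j(X)[a(Y),\xi]+\frac i\pi\re b_j(X)[a(Y),\xi],
$$
which is the second formula. Since $E(X,X)=I$, the smoothness claim follows.

Next we estimate $(\Gamma\xi)_j$ for $X\in\Sigma_j$. Integrate along a ray $Z=X+s\omega^{-j}e^{\pm i\pi/12}$, $s\geq0$. Both rays stay in $\Sigma_j$, and on them
$$
\br{X}\lesssim\br{Z}\leq\br{X}\br{s},\qquad \re\zeta_j(Z)-\re\zeta_j(X)\geq cs\br{X}^{1/2}-C .
$$
On at least one of them $|Z-Y|\gtrsim|X-Y|+s$. Put $\rho=\br{X}^{1/2}|X-Y|$ and $\vartheta=(\br{X}/\br{Y})^{1/4}+(\br{Y}/\br{X})^{1/4}$. By (\ref{airybounds}), the integral in (\ref{Gamma}) is at most $e^{-\re\zeta_j(X)}\|\xi\|_Y$ times
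\begin{equation}\label{ray}
C\vartheta\int_0^\infty\frac{e^{-c's\br{X}^{1/2}}}{|X-Y|+s}\,ds\lesssim\vartheta\min(\rho^{-1/2},\rho^{-1}).
\end{equation}
If $\frac12\leq\br{X}/\br{Y}\leq2$, then $\vartheta\rho^{-1/2}$ is the bound in (\ref{Gbound}). Otherwise $|X-Y|\geq\frac12\max(\br{X},\br{Y})$, so $\vartheta\rho^{-1}\lesssim(\br{X}\br{Y})^{-3/4}$. The last term of (\ref{Gamma}) has this same bound, which is stronger than (\ref{Gbound}) because $|X-Y|\leq\br{X}\br{Y}$. Thus each component obeys (\ref{Gbound}) on its sector.

By (\ref{dGamma}), the sum $\sum_j(\Gamma\xi)_j$ does not depend on $X$ or $Y$. Suppose that $\xi_l=0$ for some $l$, take $X=0$ and let $Y\to\infty_l$. Then $\|\xi\|_Y\to0$, so the sum is zero. Such vectors $\xi$ span $V$, and hence $\Gamma$ maps into $V$. Likewise $\Gamma(X,Y)-\Gamma(Y,X)^\dagger$ is constant by (\ref{dGamma}), and the same limit shows that it vanishes.

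Finally, (\ref{translation}) gives $(\partial_X^2-\partial_Y^2)\CC=E/\pi=(X-Y)\CC$. Together with $a''=Xa$ and (\ref{dGamma}) this yields $(X-\partial_X^2)\partial_X\Gamma+(Y-\partial_Y^2)\partial_Y\Gamma=0$. Adding the complex conjugate proves (\ref{Gevol}).
\end{proof}

\section{The solution formula}\label{sec:formula}

\noindent
Given $z\in\C$ and $\eps>0$, put
$$
X=\frac{z-x}\eps,\qquad Y=\frac{z-y}\eps,\qquad G(x,y)=\Gamma(X,Y).
$$
Then $G$ is a fundamental solution of $\partial\db$ acting on $V$-valued functions. From now on $a$, $a'$ and $N$ are regarded as functions of $x$ through $X$. Let $\HH$ be the Hilbert space with the norm $(\int\|f(x)\|_X^2\br{x}^{-4}dx)^{1/2}$. For real $u\in\SI$, let $K=Gu$ be the operator with kernel $G(x,y)u(y)$. By (\ref{Gbound}),
\begin{equation}\label{scaled}
\|G(x,y)\xi\|_X\lesssim\frac{\eps^{3/4}\,\|\xi\|_Y}{(\eps+|x-z|)^{1/8}(\eps+|y-z|)^{1/8}|x-y|^{1/2}} .
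\end{equation}
Therefore $K$ is Hilbert-Schmidt on $\HH$, with
\begin{equation}\label{HS}
\|K\|_{HS}\leq C\eps^{5/8}\br{z}^{-1/8},
\end{equation}
where $C$ is controlled by a Schwartz seminorm of $u$.

\begin{lemma}\label{lem:root}
There is a unique entire function $p$ with $p(0)=1$ and $p(\lambda)^2=\dtwo(I-\lambda K)$. It is real for real $\lambda$ and depends continuously on $(z,\eps,u)$.
\end{lemma}

\begin{proof}
Use normal coordinates, and let $J$ be the matrix of the determinant form. Then $K$ is unitarily equivalent to $SM$ on $L^2(\C;\C^2)$, where $S$ has the kernel $\br{x}^{-2}G(x,y)J^{-1}\br{y}^{-2}$ and $M$ is multiplication by $\br{y}^4uJ$. Both operators are real, $S$ is Hilbert-Schmidt, and both are antisymmetric, the first by (\ref{Gsym}).

For real antisymmetric matrices $S_n$, $M_n$ of even size with $S_n$ invertible,
$$
\det(I-\lambda S_nM_n)=\big(\operatorname{Pf}S_n\cdot\operatorname{Pf}(S_n^{-1}-\lambda M_n)\big)^2 .
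$$
Approximate $SM$ in Hilbert-Schmidt norm by such products. The normalized square roots of $\dtwo(I-\lambda S_nM_n)$ are entire and locally bounded, so by Montel's theorem they converge to the required $p$. By (\ref{scaled}) and dominated convergence, $SM$ depends continuously on $(z,\eps,u)$ in Hilbert-Schmidt norm. Montel's theorem then gives the continuity of $p$.
\end{proof}

\begin{defin}\label{def:P}
For real $q_0\in\SI$, $z\in\C$ and $\tau>0$, let $P(z,\tau)$ be the value $p(1)$ for $u=q_0/4$ and $\eps=(3\tau)^{1/3}$.
\end{defin}

\noindent
By (\ref{HS}), $P\to1$ as $|z|\to\infty$, uniformly for bounded $\tau$. The link between $P$ and equation (\ref{NV}) is the following conservation law.

\begin{lemma}\label{lem:cons}
Let $q$ solve (\ref{NV}) in $\SI$ on $[0,T]$, and fix $z$. For $0\leq\tau<T$ take $\eps=(3(T-\tau))^{1/3}$ and $K=Gu(\tau)$. When $I-K$ is invertible, put $\psi=(I-K)^{-1}N$ and
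$$
\sigma(\tau)=\frac1{\pi\eps}\int[a,\psi]\,u\,dx .
$$
Then $\sigma$ is constant on every interval on which $I-K$ is invertible, and $\sigma(\tau)\to(\db^{-1}u)(z,T)$ as $\tau\uparrow T$. Moreover, for all $0\leq\tau<T$,
\begin{equation}\label{sigma0}
\sigma^0(\tau):=\frac1{\pi\eps}\int[a,N]\,u\,dx=\big(\db^{-1}e^{-(T-\tau)A_0}u(\tau)\big)(z).
\end{equation}
\end{lemma}

\begin{proof}
On functions of $X$ we have $\partial_\tau+A_0=\eps^{-3}\Lambda_X$. By (\ref{airy}), this operator annihilates $N$, $\eps^{-1}a$ and $\eps^{-1}[a,N]$. By (\ref{Gevol}) it commutes with $G$; note that the logarithmic part of $G$ is a convolution.

Call a $V$-valued function $f$ \emph{rapid} if $\AAA(X)^{-1}f$ is a Schwartz function of $x$, and \emph{tempered} if all derivatives of $\AAA(X)^{-1}f$ grow at most polynomially. Both classes are stable under differentiation, since $\AAA^{-1}\AAA'$ is a polynomial.

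The function $\psi=N+G(u\psi)$ is real and solves $H\psi=0$. By (\ref{normbounds}), (\ref{dGamma}) and (\ref{Gbound}), the norms $\|\psi\|_X$ and $\|\partial\psi\|_X$ are bounded in $x$. Interior elliptic estimates for $\AAA^{-1}\psi$ show that $\psi$ is tempered. By (\ref{Gevol}) and (\ref{dGamma}), $\partial_\tau G$ has finite rank, with tempered factors. So $\AAA^{-1}K\AAA$ is a $C^1$ family of Hilbert-Schmidt operators on $L^2(\br{x}^{-n}dx)$ for large $n$. Hence $\partial_\tau\psi$ exists, and it is tempered by elliptic estimates.

Let $h=w\,\partial\psi$. Then $\db h=\partial u\,\partial\psi+wu\psi$ is rapid. Since $w=O(|x|^{-2})$, the functions $[a,h]$ and $[a',h]$ are $O(|x|^{-7/4})$. As $a$ is holomorphic, it follows that
\begin{equation}\label{hfacts}
\int[a,\db h]\,dx=\int[a',\db h]\,dx=0,\qquad \db^{-1}(\AAA^{-1}\db h)=\AAA^{-1}h .
\end{equation}
For rapid $f$, an integration by parts using (\ref{dGamma}) gives
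$$
G\partial f=\AAA\,\db^{-1}(\AAA^{-1}f)+\frac N{2\pi\eps}\int[a,f]\,dy .
$$
Taking $f=\db h$ we get $G\partial\db h=h$. Since $G$ is real, also $G\partial\db\,\ol h=\ol h$.

Now put $\chi=(\partial_\tau+A)\psi=(\partial_\tau+A_0)\psi-3h-3\ol h$. We have
$$
(\partial_\tau+A_0)\psi=G(\partial_\tau+A_0)(u\psi)=G\partial\db(\partial_\tau+A_0)\psi,
$$
and therefore $\chi=G\partial\db\chi$. By (\ref{manakov}), $\partial\db\chi=u\chi$. Thus $\chi\in\HH$ and $(I-K)\chi=0$, so $\chi=0$. Consequently
$$
\pi\sigma'(\tau)=\int[\eps^{-1}a,(\partial_\tau+A_0)(u\psi)]\,dx=\frac3\eps\int[a,\partial\db h+\db\partial\ol h]\,dx .
$$
After an integration by parts, the first term vanishes by (\ref{hfacts}). The second vanishes because $\partial\ol h$ is rapid and $a$ is holomorphic.

It remains to let $\tau\uparrow T$. By (\ref{HS}), $I-K$ is then invertible, and by (\ref{normbounds}),
$$
|\sigma-\sigma^0|\lesssim\eps^{-1}\|a\|_\HH\|K\|\,\|N\|_\HH\lesssim\eps^{-1+1/4+5/8+3/4}\to0 .
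$$
From (\ref{airy}) we obtain $X[a,N]=1+\partial_X[a',N]$, that is,
$$
(z-x)\,\eps^{-1}[a,N]=1-\eps\,\partial_x[a',N].
$$
Both the left side and $[a',N]$ are bounded uniformly in $x$ and $\eps$. So the left side tends to $1$ weakly-$*$ in $L^\infty$. Pairing with $u/(z-x)$, which converges in $L^1$, gives $\sigma^0\to(\db^{-1}u)(z,T)$.

The last limit uses only the continuity of $u$ in $\SI$, so it holds also for solutions of the linearized equation. For those $\sigma^0$ is constant, because $\eps^{-1}[a,N]$ solves that equation too. This proves (\ref{sigma0}).
\end{proof}

\begin{theorem}\label{thm:formula}
Let $q_0\in\SI$ be real. Then
$$
T_+=\inf\{\tau>0:P(z,\tau)=0\text{ for some }z\},
$$
with $\inf\emptyset=\infty$. For $0<\tau<T_+$ we have $P>0$, and (\ref{formula}) holds. If $T_+<\infty$, there is a disc $B$ such that $\|\min(q(\tau),0)\|_{L^p(B)}\to\infty$ as $\tau\uparrow T_+$, for every $p>1$.
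\end{theorem}

\begin{proof}
Fix $0<T<T_+$, and let $d(z,\tau)=\dtwo(I-K)\geq0$ with $K$ as in Lemma \ref{lem:cons}. By (\ref{dGamma}),
$$
\partial_zG=\frac1{2\pi\eps}\big(N(X)\otimes a(Y)-a(X)\otimes N(Y)\big).
$$
Where $d\neq0$, put $R=(I-K)^{-1}-I$. The form $\int[\alpha,uR\beta]\,dx$ is antisymmetric in $\alpha,\beta$ by (\ref{Gsym}). Hence
$$
\partial_z\log d=-\Tr(R\,\partial_zG\,u)=-\frac1{\pi\eps}\int[a,uRN]\,dx=\sigma^0-\sigma .
$$
By (\ref{HS}), $d\to1$ uniformly as $\tau\uparrow T$ and also as $|z|\to\infty$. Let $\tau_0\geq0$ be minimal such that $d$ has no zeros for $\tau_0<\tau<T$. For these times Lemma \ref{lem:cons} gives
\begin{equation}\label{logd}
\partial_z\log d(z,\tau)=\db^{-1}\big(e^{-(T-\tau)A_0}u(\tau)-u(T)\big)(z).
\end{equation}
The right side is bounded. Since $d$ is real and $d\geq\frac12$ outside a fixed disc, $d$ is bounded below by a positive constant on $\C\times(\tau_0,T)$. By continuity and minimality, $\tau_0=0$ and (\ref{logd}) holds at $\tau=0$, where $d=P(z,T)^2$. Thus $P(\,\cdot\,,T)$ has no zeros, and it is positive because it tends to $1$. Applying $\db$ and $\partial$ to (\ref{logd}) gives (\ref{formula}) and
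$$
v=\db^{-1}\partial q^{\lin}-8\,\partial^2\log P .
$$

Suppose that $T_+<\infty$ and that $P(\,\cdot\,,T_+)$ has no zeros. Then $P$ is bounded below on $\C\times[T_+/2,T_+]$. Moving $z$ by $z'$ has the same effect on $P$ as replacing $q_0$ by $q_0(\,\cdot\,+z')$. So (\ref{HS}), applied to the derivatives of $q_0$, shows that each spatial derivative of $P^2$ is bounded on that set. Then so are $v$ and its derivatives, which contradicts Lemma \ref{lem:local}.

Hence $P(z_0,T_+)=0$ for some $z_0$. Choose a disc $B$ outside which $P\geq\frac12$ for $\tau\leq T_+$. By (\ref{formula}) and the positivity of the Dirichlet Green's function of $B$,
$$
\log P(z_0,\tau)\geq-C-C_p\|\min(q(\tau),0)\|_{L^p(B)} .
$$
The left side tends to $-\infty$ as $\tau\uparrow T_+$.
\end{proof}

\section{Behaviour of the determinant for large times}\label{sec:large}

\noindent
Far from the focus, Airy functions look like exponentials. This relates $P$ to the determinant $D$ of the initial potential.

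\begin{lemma}\label{lem:limit}
Let $k\neq0$, and assume that $\arg(-k^2)$ is not a multiple of $2\pi/3$. Then $P(-3k^2\tau,\tau)\to D(k)$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Put $\kappa=ik$, so that $z=\eps^3\kappa^2$ and $X=X_0-x/\eps$ with $X_0=\eps^2\kappa^2$. For bounded $x$ and large $\eps$, the normal coordinates at $X$ use a fixed pair of indices $j,l$. Since $(\zeta_j')^2=X$, we can label them so that $\zeta_j'(X_0)=\eps\kappa=-\zeta_l'(X_0)$. Then, locally uniformly in $x$,
$$
\zeta_j(X)=\zeta_j(X_0)-\kappa x+o(1),\qquad \frac{a_j'(X)}{\eps\,a_j(X)}\to-\kappa,\qquad \frac{a_l'(X)}{\eps\,a_l(X)}\to\kappa .
$$
Write $\AAA$ as $\operatorname{diag}(a_j,a_l)$ times the matrix with rows $(1,a_j'/a_j)$ and $(1,a_l'/a_l)$. The Airy asymptotics then show that, in normal coordinates,
$$
E(X,Y)\to\operatorname{diag}\big(e^{-\re\kappa(x-y)}e^{\kappa(x-y)},\ e^{\re\kappa(x-y)}e^{-\kappa(x-y)}\big).
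$$

Substitute $Z=(z-x')/\eps$ in (\ref{Gamma}). The estimate leading to (\ref{ray}) justifies passing to the limit under the integral. The last term of (\ref{Gamma}) tends to zero by (\ref{airybounds}). Along a ray on which the integrand decays,
$$
2\re\int_\infty^x\frac{e^{\kappa(x'-y)}}{\pi(x'-y)}\,dx'=-4G_k(x-y).
$$
So for $x\neq y$, in normal coordinates,
$$
G(x,y)\to-4\operatorname{diag}\big(e^{-\re\kappa(x-y)}G_k(x-y),\ e^{\re\kappa(x-y)}G_{-k}(x-y)\big).
$$

For $\eps\geq1$ we have $(\eps+|x-z|)\br{x}\geq|z|=\eps^3|k|^2$. Hence (\ref{scaled}) bounds $G$ by $C_k(\br{x}\br{y})^{1/8}|x-y|^{-1/2}$, and $K$ converges in Hilbert-Schmidt norm. Up to conjugation by unimodular functions, the limit is $-(g_kq_0\oplus g_{-k}q_0)$. Therefore
$$
\dtwo(I-\lambda K)\to D_{\lambda q_0}(k)D_{\lambda q_0}(-k)=D_{\lambda q_0}(k)^2
$$
locally uniformly in $\lambda$. The function $\lambda\mapsto D_{\lambda q_0}(k)$ is entire and equals $1$ at $\lambda=0$. By Montel's theorem it is the limit of the square roots $p(\lambda)$.
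\end{proof}

\begin{theorem}\label{thm:blowup}
If $q_0\in\SI$ is real and $D(k)<0$ for some $k$, then $T_+$ and $T_-$ are finite.
\end{theorem}

\begin{proof}
By continuity we may assume that $k$ satisfies the hypothesis of Lemma \ref{lem:limit}. Then $P(-3k^2\tau,\tau)<0$ for large $\tau$, so $T_+<\infty$ by Theorem \ref{thm:formula}. The determinant of $q_0(-z)$ is $D(-k)=D(k)$, which gives the claim for $T_-$.
\end{proof}

\section{Supercritical initial data}\label{sec:super}

\noindent
We now look for negative values of $D$, starting near $k=0$. For a Hilbert-Schmidt operator $L$ on $L^2(\br{x}^{-4}dx)$, the formula for rank-one perturbations gives
\begin{equation}\label{rankone}
\dtwo\Big(I+L+\ell\int q\,\cdot\,\Big)=e^{-\ell\int q}\big(\alpha(L)+\beta(L)\,\ell\big).
\end{equation}
Here $\alpha(L)=\dtwo(I+L)$ and $\beta(L)=\alpha(L)\int q\,(I+L)^{-1}1$ are entire in $L$. Write $\beta_q=\beta(G_0q)$. Up to a nonzero factor, $\beta_q$ is the regularized determinant of the bordered operator
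$$
\MM(f,c)=\Big(f+G_0*(qf)-c,\ \int qf\Big).
$$
The kernel of $\MM$ corresponds to the bounded solutions of $(-\Delta+q)f=0$. So $\beta_q=0$ exactly when $q$ is resonant. Also,
\begin{equation}\label{betasmall}
\beta_{\lambda q}=\lambda\int q-\lambda^2\int q\,(G_0*q)+O(\lambda^3),
\end{equation}
and $\int q\,(G_0*q)>0$ if $\int q=0$ and $q\neq0$.

\begin{lemma}\label{lem:parity}
Let $q\in\SI$ be non-resonant, and let $n$ be the number of negative eigenvalues of $-\Delta+q$, counted with multiplicity. Then $\beta_q$ has the sign $(-1)^n$, and so does $D(k)$ for all small $k$.
\end{lemma}

\begin{proof}
By (\ref{gk}) and (\ref{rankone}), $D(k)$ has the sign of $\beta_q$ for small $k$. The kernel of $(-\Delta+\nu^2)^{-1}$ is $\ell(\nu/2)+G_0(x)+O(|\nu x|^{1/2})$. So $\dtwo(I+(-\Delta+\nu^2)^{-1}q)$ also has the sign of $\beta_q$ for small $\nu>0$. This function of $\nu$ is real analytic and tends to $1$ as $\nu\to\infty$. By the Birman-Schwinger principle it has $n$ zeros, counted with multiplicity.
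\end{proof}

The next lemma also covers even $n$.

\begin{lemma}\label{lem:exceptional}
Let $q\in\SI$ be non-resonant. Then $\ell(k)\T(k)\to1$ as $k\to0$. If $q$ is also supercritical, it has an exceptional point.
\end{lemma}

\begin{proof}
Let $(\fii,c_0)=\MM^{-1}(0,1)$. Then $\fii$ is a real solution of $(-\Delta+q)\fii=0$, and $\fii\sim\frac1{2\pi}\log|x|$ at infinity. For small $k$ put $c=1-\ell s$, where $s=s(k)$. By (\ref{gk}), the equation for $\mu$ reads $(\MM+O(|k|^{1/2}))(\mu,c)=(0,s)$. Hence
$$
(\mu,c)=s\big((\fii,c_0)+O(|k|^{1/2})\big).
$$
By the integral equation this also holds pointwise in $x$. It follows that $\ell s\to1$ and $\T=s(1+o(1))$.

Assume that there are no exceptional points and that $\fii(z_0)=0$ for some $z_0$. Then $f(k)=\mu(z_0,k)$ is $O(|k|^{1/2})$ as $k\to0$ and tends to $1$ as $k\to\infty$. By (\ref{dbar}), $\db f=\varrho f$ on $\C\setminus0$ with $|\varrho|\leq|r|$. Now $r=o(|k|^{-1})$ at the origin and $r=O(|k|^{-3/2})$ at infinity. So $\db^{-1}\varrho$ is $o(\log|k|^{-1})$ at the origin and tends to $0$ at infinity. The function $f\exp(-\db^{-1}\varrho)$ is holomorphic on $\C\setminus0$, with the limits $0$ at the origin and $1$ at infinity. This contradicts Liouville's theorem.

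Thus $\fii>0$ in the absence of exceptional points, and then $-\Delta+q\geq0$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $\mathcal B$ be the set of real $q\in\SI$ such that $D_q(k)<0$ for some $k$. Then $\mathcal B$ is an open and dense subset of the set of supercritical potentials. It contains every non-resonant potential with an odd number of negative eigenvalues. If $q\neq0$ and $\int q\leq0$, it contains $\lambda q$ for all small $\lambda>0$.
\end{theorem}

\begin{proof}
The last two claims follow from Lemma \ref{lem:parity} and (\ref{betasmall}). The set $\mathcal B$ is open by continuity. If $-\Delta+q\geq0$, then $D$ has no zeros \cite{Nachman,Music} and tends to $1$ at infinity. So $\mathcal B$ consists of supercritical potentials.

Let $q$ be supercritical. By (\ref{betasmall}), the entire function $\lambda\mapsto\beta_{\lambda q}$ is not identically zero. Replacing $q$ by a nearby multiple, we may assume that $q$ is non-resonant. By Lemma \ref{lem:exceptional} it has an exceptional point $k$.

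Let $\psi_1,\dots,\psi_n$ be a real basis of solutions of $\psi+G_k*(q\psi)=0$ with $e^{-ikx}\psi$ bounded. Let $\phi_1,\dots,\phi_n$ be such a basis for $-k$. The two dimensions agree, since the functions $q\phi_i$ span the kernel of the transposed operator. For real $f\in C_0^\infty$, the Schur complement formula gives
$$
D_{q+\delta f}(k)=c\,\delta^n\det\Big(\int f\phi_i\psi_j\,dx\Big)_{i,j}+O(\delta^{n+1}),
$$
where $c\neq0$ does not depend on $f$.

By unique continuation, a nonzero solution of $(-\Delta+q)\psi=0$ has a nowhere dense zero set. So we can choose $x_1,\dots,x_n$ inductively such that $\det(\psi_j(x_i))$ and $\det(\phi_j(x_i))$ are both nonzero. Let $f$ approximate the sum of the unit point masses at $x_2,\dots,x_n$, plus or minus the unit mass at $x_1$. The two choices give opposite signs to the determinant above. For one of them, $q+\delta f\in\mathcal B$ for all small $\delta>0$.
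\end{proof}

\section{A global evolution with supercritical data}\label{sec:global}

\noindent
The example is obtained by placing a concentrated lump $-2\Delta\log(|z|^2+c)$ on a small background of conductivity type. The background must cancel the algebraic tail of the lump, and it must keep the squared width $c$ positive for all times. The next lemma, proved in Appendix \ref{app:background}, provides such a background.

\begin{lemma}\label{lem:background}
There is a nonzero radial function $F\in\SI$, decreasing in $|k|$, with the following property. For all small $\lambda>0$ there is a radial potential $q_0=O(\lambda)$ of conductivity type, supported in the unit disc, whose scattering transform is $\T_0=|k|^4h$. Here $h\in\SI$ is radial and
$$
|h+\lambda F|+|\nabla(h+\lambda F)|\lesssim\lambda^2\br{k}^{-10}.
$$
\end{lemma}

Let $q(\tau)$ be the solution with this initial value. By \cite[Thms 1.4 and 1.5]{NPT} it is global and $-\Delta+q(\tau)\geq0$, so there are no exceptional points. As shown in \cite{BLMP}, the function $\Psi=e^{ikz+ik^3\tau}\mu$ and the scattering transform then satisfy
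\begin{equation}\label{Tevol}
(\partial_\tau+A)\Psi=0,\qquad \T_\tau(k)=e^{-i\tau(k^3+\ol k^3)}\,\T_0(k).
\end{equation}
This also follows by repeating the proof of Lemma \ref{lem:cons} with $-4G_k$, $e^{ikx+ik^3\tau}$ and $e^{i\ol k\ol x+i\ol k^3\tau}$ in place of $G$, $N$ and $\eps^{-1}a$.

By (\ref{Tevol}) and Lemma \ref{lem:exceptional}, $q(\tau)$ is resonant, hence of conductivity type: $q=\Delta\fii/\fii$. Here $\fii=1-G_0*(q\fii)$ and $\int q\fii=0$, so $\fii-1=O(|z|^{-1})$ and $\nabla\fii=O(|z|^{-2})$. For such potentials Nachman \cite{Nachman} proved that $\mu$ is bounded, that $\mu(z,0)=\fii(z)$, and that $\mu(z,\cdot)$ is the unique solution of
$$
\mu=1+\db_k^{-1}(re_{-k}\ol\mu)
$$
with $\mu-1\in L^p\cap L^\infty$, for a suitable $p>2$. Since $r\in\SI$, it follows that $\mu$ is smooth in $(z,k,\tau)$. Its derivatives grow at most polynomially in $z$, locally uniformly in $(k,\tau)$.

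Define
$$
\Phi=-i\,\partial_k\Psi|_{k=0}=z\fii-i\,\partial_k\mu(z,0),\qquad m=\db\Phi .
$$
Then $H\Phi=0$ and $(\partial_\tau+A)\Phi=0$.

\begin{lemma}\label{lem:Omega}
The function $m$ is Schwartz, $\Phi=z+\db^{-1}m$, and $\Phi(0)=0$. There is a real function $\Omega=|\Phi|^2+\eta$ with $\eta\in C^\infty(\R;\SI)$ such that
\begin{equation}\label{deta}
\partial\eta=-2\Phi\,\ol m,
\end{equation}
and such that $q-2\Delta\log\Omega$ and $v-8\,\partial^2\log\Omega$ satisfy the Novikov-Veselov equation wherever $\Omega>0$. For each $\tau$, the minimum of $\Omega$ is attained at $z=0$.
\end{lemma}

\begin{proof}
The function $\partial_k\mu(z,0)=-\frac1\pi\int re_{-k}\ol\mu\,k^{-2}dk$ is bounded. So $\Phi-z$ is bounded, and $m=\partial^{-1}(u\Phi)$.

Both $\T_\tau$ and $\db_k(e^{ikx}\mu)$ are $k^2$ times a smooth function of $k$, the latter by (\ref{dbar}). Apply $\partial_k\db_k^n$ at $k=0$ to $\T_\tau=\int e^{i\ol k\ol x}q\,e^{ikx}\mu\,dx$. The result is $\int\ol x^nq\Phi\,dx=0$ for all $n\geq0$, which means that $m\in\SI$.

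Since $\T_\tau(\omega k)=\T_\tau(k)$, uniqueness gives $\mu(\omega z,\omega^{-1}k)=\mu(z,k)$. Hence $\Phi(\omega z)=\omega\Phi(z)$. This forces $\Phi(0)=0$, and it forces the constant $\Phi-z-\db^{-1}m$ to vanish.

We apply the extended Moutard transformation \cite[Section 4.1]{TT} twice, using the real solutions $\re\Phi$ and $\im\Phi$. In our notation it states that the equations
\begin{align*}
\partial\Omega&=\ol\Phi\,\partial\Phi-\Phi\,\partial\ol\Phi,\\
\partial_\tau\Omega&=2\re\big(\Phi\,\partial^3\ol\Phi-\ol\Phi\,\partial^3\Phi+2\,\partial\ol\Phi\,\partial^2\Phi-2\,\partial\Phi\,\partial^2\ol\Phi+3w\,\partial\Omega\big)
\end{align*}
determine a real function $\Omega$ up to a constant, and that the transformed pair in the lemma solves the Novikov-Veselov equation. The intermediate potential is singular on a nowhere dense set, which is removed by continuity.

The function $\eta=\Omega-|\Phi|^2$ satisfies (\ref{deta}). By $(\partial_\tau+A)\Phi=0$,
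$$
\partial_\tau\eta=4\re\big(\Phi\,\partial^2\ol m+\ol m\,\partial^2\Phi-\partial\Phi\,\partial\ol m-3w\Phi\,\ol m\big).
$$
Thus all first derivatives of $\eta$ are Schwartz functions of $z$. One choice of the constant therefore makes $\eta$ Schwartz for all $\tau$.

Finally let $U=\Phi/\fii$ and $U_\theta=\re(e^{-i\theta}U)$. The function $f=\fii\,\partial U_\theta$ solves $\db f=-(\partial\fii/\fii)\ol f$ and tends to $e^{-i\theta}/2$ at infinity. The factorization used in Lemma \ref{lem:exceptional} shows that $f$ has no zeros. As $\theta$ is arbitrary, $U$ is a local diffeomorphism. Being proper, it is a diffeomorphism of $\C$, and it vanishes only at the origin. At a point where $U=|U|e^{i\theta}\neq0$,
$$
\partial\Omega=\fii^2(\ol U\partial U-U\partial\ol U)=2i\fii^2|U|\,\partial U_{\theta+\pi/2}\neq0 .
$$
Since $\Omega\to\infty$ at infinity, its minimum is at the origin.
\end{proof}

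\begin{lemma}\label{lem:width}
If $\lambda$ is small, then $\Omega(0,\tau)\gtrsim\lambda\br{\tau}^{-2/3}$ for all $\tau\in\R$.
\end{lemma}

\begin{proof}
Fix $\tau$, write $\T=\T_\tau$, and define
$$
f_1(k)=\int\frac{\mu m}x\,dx+\frac{is(k)}{4k},\qquad f_2(k)=\int\frac{e_k\mu\,\ol m}{\ol x}\,dx-\frac{i\T(k)}{4\ol k}.
$$
We first show that
\begin{equation}\label{system}
f_1=\db^{-1}(r\ol f_2),\qquad f_2=\db^{-1}\big(r\ol f_1+i\pi r/\ol k\big).
\end{equation}

Put $t_1=\int\ol x\,e_ku\mu\,dx$. The function $R=e_k\db\mu=\partial^{-1}(e_ku\mu)$ has the expansion
$$
R=\frac{\T}{4\pi\ol x}+\frac{t_1}{\pi\ol x^2}+O(|x|^{-3}),
$$
and $\ol\Phi=\ol x+O(|x|^{-1})$. Hence $\int\partial(R\ol\Phi)\,dx=t_1$. Integrating the identity $\db(e_k\mu\ol m)=i\ol k\,e_k\mu\ol m+\partial(R\ol\Phi)$ gives
$$
\int e_k\mu\,\ol m\,dx=it_1/\ol k .
$$
By (\ref{dbar}) we also have $\db_ks=r\ol\T$ and $\db_k\T=4it_1+r\ol s$. Differentiating $f_1$ and $f_2$, the terms containing $t_1$ cancel, and we find $\db f_1=r\ol f_2$ and $\db f_2=r\ol f_1+i\pi r/\ol k$.

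Both $f_j$ are bounded near $k=0$, because $s(0)=\int q\fii=0$. They belong to $L^6$: indeed $\mu-1=O(|k|^{-1/2})$, $\int m/x\,dx=-\pi\Phi(0)=0$, and $m/x\in L^{6/5}$ has its Fourier transform in $L^6$. Liouville's theorem now gives (\ref{system}).

By (\ref{deta}), $\Omega(0)=\eta(0)=\frac2\pi\int\Phi\,\ol m/\ol x\,dx$. The definition of $f_2$ then gives $\partial_kf_2(0)=\frac{i\pi}2\Omega(0)$. Computing the same derivative from (\ref{system}) yields
\begin{equation}\label{width}
\Omega(0,\tau)=-\frac1{2\pi^2}\int e^{-i\tau(k^3+\ol k^3)}h(k)\,dk+\frac{2i}{\pi^2}\int\frac{r\ol f_1}{k^2}\,dk .
\end{equation}

We estimate the second integral. Recall that $\db^{-1}:L^{3/2}\to L^6$ is bounded, and note that $\|r\|_2\lesssim\lambda$. Put $\tilde h=hk^2/\ol k^2$, so that $\|\tilde h\|_6+\|\db\tilde h\|_{3/2}\lesssim\lambda$. For $\tau\neq0$,
$$
\frac{4\pi r}{\ol k}=\frac i{3\tau}\Big(\db\big(e^{-i\tau(k^3+\ol k^3)}\tilde h\big)-e^{-i\tau(k^3+\ol k^3)}\,\db\tilde h\Big).
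$$
Using this for $|\tau|\geq1$, we get $\|\db^{-1}(r/\ol k)\|_6\lesssim\lambda\br{\tau}^{-1}$. For small $\lambda$, system (\ref{system}) then gives $\|f_2\|_6\lesssim\lambda\br{\tau}^{-1}$ and $\|f_1\|_6\lesssim\lambda^2\br{\tau}^{-1}$. So the last term of (\ref{width}) is $O(\lambda^3\br{\tau}^{-1})$.

In polar coordinates, the first term of (\ref{width}) equals
$$
\frac1\pi\int_0^\infty h'(\rho)\,\Xi_\tau(\rho)\,d\rho,\qquad \Xi_\tau(\rho)=\int_0^\rho J_0(2\tau t^3)\,t\,dt .
$$
The function $M(y)=\int_0^yJ_0(2t)\,dt$ is bounded, and it is positive for $y>0$ because successive arches of $J_0$ have decreasing areas \cite{Cooke}. We have
$$
\Xi_1(\rho)=\frac{M(\rho^3)}{3\rho}+\frac19\int_0^{\rho^3}M(y)\,y^{-4/3}dy .
$$
By scaling, $\Xi_\tau(\rho)$ is comparable to $\min(\rho^2,|\tau|^{-2/3})$. Now $h'=-\lambda F'+O(\lambda^2\br{\rho}^{-10})$, where $-F'\geq0$ is not identically zero. Hence the first term of (\ref{width}) is at least $(c\lambda-C\lambda^2)\br{\tau}^{-2/3}$.
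\end{proof}

\begin{theorem}\label{thm:global}
There is a radial supercritical potential $\tilde q_0\in C_0^\infty$ whose solution exists in $\SI$ for all $\tau\in\R$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:Omega} and \ref{lem:width}, $\Omega>0$ everywhere. So $\tilde q=q-2\Delta\log\Omega$ is a smooth solution on $\C\times\R$. For large $|z|$,
$$
\Delta\log\Omega=8\re\partial(m/\Phi)+\Delta\log(1+\eta|\Phi|^{-2}).
$$
Hence $\tilde q\in C^\infty(\R;\SI)$. The transformed $v$ tends to zero at infinity, so it equals $\db^{-1}\partial\tilde q$.

At $\tau=0$ we have $\Phi(e^{i\theta}z)=e^{i\theta}\Phi(z)$, so $\Omega$ is radial. Outside the unit disc $m$ is antiholomorphic and rapidly decaying, hence zero. By (\ref{deta}), $\eta$ vanishes there too. Thus $\tilde q_0$ is radial and compactly supported. Finally $\int\tilde q_0=\int q_0-8\pi<0$ for small $\lambda$. In the plane, a potential with negative integral has a negative eigenvalue.
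\end{proof}

\section{Conclusion}\label{sec:concl}

\noindent
Our results combine into the following statement.

\begin{cor}\label{main}
For real $q_0\in\SI$, let $(T_-,T_+)$ be the maximal interval of existence for (\ref{NV}), and let $P$ be as in Definition \ref{def:P}.
\begin{enumerate}
\item[(a)] The lifespan $T_+$ is the first positive time at which $P$ has a zero, and $q=q^{\lin}-2\Delta\log P$ for $0<\tau<T_+$. If $T_+<\infty$, then $\inf_zq(z,\tau)\to-\infty$ as $\tau\uparrow T_+$.
\item[(b)] Both $T_+$ and $T_-$ are finite if $D_{q_0}$ takes a negative value. This holds on an open and dense subset of the supercritical potentials. It holds for every non-resonant $q_0$ with an odd number of negative eigenvalues. It holds for $q_0=\lambda q$ with $q\neq0$, $\int q\leq0$ and $\lambda>0$ small.
\item[(c)] The set $\{q_0:T_+=\infty\}$ has the same interior in $\SI$ as the set $\{q_0:-\Delta+q_0\geq0\}$.
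\item[(d)] The two sets in {\rm(c)} are different: some radial supercritical $q_0\in C_0^\infty$ has $T_\pm=\pm\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is Theorem \ref{thm:formula}, part (b) follows from Theorems \ref{thm:blowup} and \ref{thm:generic}, and part (d) is Theorem \ref{thm:global}. In (c), the first set contains the second by \cite[Thms 1.4 and 1.5]{NPT}. By (b), an open subset of the first set contains no supercritical potential.
\end{proof}

In particular, there is no small data global existence theorem for (\ref{NV}) in any norm that is continuous on $\SI$, including scale-invariant ones. Subtracting a small nonnegative bump from a critical potential makes it supercritical. Hence the data of conductivity type in \cite{LMSS,Perry} are limits of data that blow up.

For the nowhere dense set of supercritical potentials with $D\geq0$, global existence is decided by the criterion in (a), but we have no spectral description of the outcome. The example in (d) is resonant, with the bounded solution $\Phi/\Omega$. We do not know whether a non-resonant supercritical potential can evolve globally. By Theorem \ref{thm:blowup} and Section \ref{sec:super}, it would have an even number of negative eigenvalues, and its determinant $D$ would have zeros without changing sign.

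\appendix

\section{Connections to previous work}

\noindent
Solution formulas that bypass scattering data were introduced for other integrable equations by G\'erard \cite{Gerard}. Conserved perturbation determinants are used systematically in \cite{KVZ}. Identity (\ref{translation}) is a matrix form of a familiar property of the Airy kernel \cite{TW}. Pfaffians appear in explicit solutions of (\ref{NV}) obtained by Moutard transformations \cite{AN}. A different way of handling exceptional points, at fixed positive energy, is the Riemann-Hilbert problem of \cite{LNV}.

Exceptional points of small perturbations of conductivity-type potentials were found in \cite{MPS,LV}. The positivity argument in Lemma \ref{lem:exceptional} follows ideas of \cite{Nachman,Music}. The univalence of $U$ in Lemma \ref{lem:Omega} is a whole-plane version of a theorem of Alessandrini and Nesi \cite{AlN}. The exponent in (\ref{Tevol}) has the opposite sign in \cite{LMSS}; ours is the one given by linearizing (\ref{NV}).

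\section{Proof of Lemma \ref{lem:background}}\label{app:background}

\noindent
Write $\widehat f(k)=\int e_kf\,dx$. Take a real radial $g\in C_0^\infty(|x|<\frac12)$, $g\neq0$, and set
$$
F(k)=\int_{|k|}^\infty\widehat g(\rho)^2\rho\,d\rho .
$$
Then $F\in\SI$ is decreasing and $\nabla F=-k\,\widehat g^{\,2}$. So $F=\widehat f$, where $xf$ is a constant multiple of $\nabla(g*g)$. In particular $f$ is smooth, radial and supported in the unit disc $B$.

Put $\chi_0=-\Delta f/16$, so that $\int\chi_0=0$ and $\widehat{\Delta\chi_0}=-|k|^4F$. Choose a real radial $\chi_1\in C_0^\infty(B)$ with $\int\chi_1=1$. For small $\lambda$ and $\nu$ define
$$
\fii_0=e^{\lambda\chi_0+\nu\chi_1},\qquad q_0=\frac{\Delta\fii_0}{\fii_0},\qquad \Phi_0=(I+G_0q_0)^{-1}x .
$$
The number $b=\int\ol x\,q_0\Phi_0\,dx$ is real, depends smoothly on $(\lambda,\nu)$, and equals $4\nu+O(\lambda^2+\nu^2)$. By the implicit function theorem, $b=0$ for some $\nu=O(\lambda^2)$. With this choice, $q_0=\lambda\Delta\chi_0+O(\lambda^2)$ in $C_0^\infty(B)$. The transform $\T_0$ is radial by symmetry, and $\T_0/\ol k\in\SI$ by \cite{LMS}.

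Let $|k|\geq1$. By (\ref{gk}) and (\ref{dgk}), $g_k$ and $\nabla_kg_k$ are bounded in $L^1(2B)$. Convolution commutes with $x$-derivatives. So the Neumann series shows that $\mu-1$ and $\nabla_k\mu$ are $O(\lambda)$ in every space $C^n(B)$. Integrating by parts in $\T_0-\widehat{q_0}=\int e_kq_0(\mu-1)\,dx$ proves the required estimate for $|k|\geq1$.

Let $0<|k|\leq2$ and $\psi=e^{ikx}\mu$. Green's identity for $\psi$ and $\fii_0$ gives $\int q_0\psi=0$. Hence
$$
\psi+(G_k-\ell(k))*(q_0\psi)=e^{ikx}.
$$
Now $G_k-\ell(k)-G_0$ is the real part of an entire function of $kx$ that vanishes at the origin. The Neumann series on $B$ therefore shows that $\psi$ is smooth in $k$, also at $k=0$, and that $\T_0=-\lambda|k|^4F+O(\lambda^2)$ in $C^6(|k|\leq2)$.

At $k=0$ we have $\psi=\fii_0$. Also $\partial_k\psi=i\Phi_0$ there, because $\int q_0\fii_0=\int x\,q_0\fii_0=0$. Since $\T_0$ is smooth and radial,
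$$
\T_0(k)=\int(e^{i\ol k\ol x}-1)\,q_0\psi\,dx=-b|k|^2+O(|k|^4)=O(|k|^4).
$$
So $h=\T_0/|k|^4$ is smooth, and $h=-\lambda F+O(\lambda^2)$ in $C^1(|k|\leq2)$. \qed

\end{document}
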